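\documentclass{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem,array,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Norm}{\operatorname{Norm}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\ts}[1]{\langle #1\rangle}

\title{The Voutier--Yabuta conjecture on primitive divisors of\\ elliptic divisibility sequences with $j=1728$}
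\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a rational point of infinite order on the curve $y^2=x^3+ax$, where $a$ is a fourth-power-free integer, and let $B_n$ be the denominator of $x(nP)$. We prove that $B_n$ has a primitive divisor for every $n\geq4$. This was conjectured by Voutier and Yabuta, and the bound is optimal.
\end{abstract}

\section{Introduction}

\begin{definition}
Let $(x_n)_{n\geq1}$ be a sequence of integers. A \emph{primitive divisor} of $x_n$ is a prime that divides $x_n$ and divides no earlier term.
\end{definition}

\begin{definition}
Let $P$ be a rational point of infinite order on an elliptic curve in Weierstrass form over $\Q$. Its \emph{elliptic divisibility sequence} is $(B_n)_{n\geq1}$, where $B_n>0$ is the denominator of $x(nP)$ in lowest terms.
\end{definition}

Silverman \cite{Sil88} proved that only finitely many $B_n$ lack a primitive divisor. Ingram and Silverman \cite{IS} bounded the number of such terms uniformly for minimal curves with integral $j$-invariant. Verzobio \cite{Ver23} gave an effective bound for their indices, which depends on the curve. Optimal bounds are known over function fields when $j$ is constant \cite{NS}.

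We consider the curves
\[
E_a:\ y^2=x^3+ax,\qquad a\in\Z\ \text{fourth-power-free}.
\]
After work of Everest, McLaren and Ward \cite{EMW} and of Ingram \cite{Ing} on the congruent number curves, the following was proved.

\begin{theorem}\label{known}
Let $P\in E_a(\Q)$ have infinite order. Then $B_n$ has a primitive divisor
\begin{enumerate}[label=(\alph*),nosep]
\item if $n\geq4$ is even (Voutier and Yabuta \cite{VY}, with the correction in \cite{Ver21});
\item if $5\mid n$ (Verzobio \cite{Ver21}).
\end{enumerate}
\end{theorem}

Voutier and Yabuta also treat $n=7,13,17$, and all odd $n>1$ when $x(P)$ is negative or a square. Verzobio also treats the composite square-free $n$ whose least prime factor is $1$ modulo $4$. These results leave open, for example, $n=9$, $11$, $19$ and all larger prime indices. In \cite[Remark 1.5]{VY} it is conjectured that there are no exceptions beyond $n=3$. We prove this conjecture.

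\begin{theorem}\label{main}
Let $a$ be a fourth-power-free integer and let $P\in E_a(\Q)$ have infinite order. Then $B_n$ has a primitive divisor for every $n\geq4$.
\end{theorem}

The bound is optimal: as observed in \cite[Remark 1.5]{VY}, there are infinitely many examples with $B_3=1$, such as $(30,120)\in E_{-420}(\Q)$. Theorem \ref{main} follows from Theorem \ref{known} and the next statement, whose proof does not use Theorem \ref{known}.

\begin{theorem}\label{odd}
Let $a$ and $P$ be as above, and let $n\geq7$ be prime to $10$. Then there is a prime $q\nmid 2a$ such that $P$ has order exactly $n$ in $E_a(\F_q)$.
\end{theorem}

We record a consequence for the problem of integral multiples studied in \cite{Ing2}.

\begin{corollary}
If $P\in E_a(\Q)$ has infinite order and $nP$ is integral, then $|n|\leq3$.
\end{corollary}

As in the theorem of Bilu, Hanrot and Voutier on Lucas sequences \cite{BHV}, we handle large $n$ by a linear form in two logarithms and small $n$ by Thue equations. The reduction to Thue equations in $x^2/a$ is due to Ingram \cite{Ing}.

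In Section \ref{large} we prove an estimate for elliptic logarithms that is sharp enough to cover all $n\geq101$. We use Schneider's method (compare \cite{LMN}), with an auxiliary function in the style of Waldschmidt \cite{Wal} and with integer-valued polynomials on $\Z[i]$, as in Gramain's work \cite{Gra}. Section \ref{split} deals with the remaining indices that have a prime factor $1$ modulo $4$.

The other Thue equations have large degree, and we solve them by Skolem's $p$-adic method \cite{Sko}. In Section \ref{inert} we use the prime $3$, modulo which every rational number is congruent to one of four trivial solutions. The curve is supersingular at $3$, so the required $3$-adic data can be read from the solutions of $|\alpha|^2+3|\beta|^2=p$ in Gaussian integers. The formula behind this is a first-order case of the action of quaternions on deformations studied in \cite{GH}. Section \ref{nine} treats $n=9$. The finite calculations in the proof of Theorem \ref{odd} are small enough to be done by hand.

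\section{Preliminaries}

Put $K=\Q(i)$, and let $E$ be the curve $y^2=x^3-x$, with $[i](x,y)=(-x,iy)$. Fix $\kappa$ with $\kappa^4=-a$, and identify $E_a$ with $E$ by $(x,y)\mapsto(x/\kappa^2,y/\kappa^3)$. On $E$ we use the function $t=x^2$, whose fibres are the orbits of $\mu_4=\{\pm1,\pm i\}$. Thus $t(P)\in\Q$. The values $t=\infty,0,1,-1$ are taken at the torsion points $O$, $e_0=(0,0)$, $e_\pm=(\pm1,0)$ and $R=(i,1-i)$, so $t(P)$ is none of them. We have $t((1+i)Q)=\varphi(t(Q))$, where
\begin{equation}\label{phi}
\varphi(t)=-\frac{(t-1)^2}{4t},\qquad \varphi(t)-1=-\frac{(t+1)^2}{4t}.
\end{equation}

For an odd prime $q$, let $r_q$ be the order of $P$ on the reduction of $E$ at a prime above $q$. We call $n\geq3$ \emph{exceptional} (for $P$) if $r_q\neq n$ for all odd primes $q$.

\begin{lemma}\label{order}
\begin{enumerate}[label=(\alph*),nosep]
\item If $q\mid a$, then $r_q\leq2$. Otherwise $r_q$ is the order of $P$ in $E_a(\F_q)$. In particular $r_q\mid q+1$ if $q\equiv3\bmod4$.
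\item Let $r\geq3$ be a divisor of $n$ with the same prime factors as $n$. If $n$ is exceptional for $P$, then $r$ is exceptional for $(n/r)P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $q\mid a$ and that $t(P)$ is a $q$-adic unit. In the coordinates of $E_a$ we then have $\ord_q a=2$ and $\ord_q x=1$. The equation $y^2=ax(1-t)$ forces $t\equiv1\bmod q$. This proves the first claim, and the rest of (a) is standard. For (b), if $(n/r)P$ has order $r$ modulo $q$, then $P$ has order $n$.
\end{proof}

So Theorem \ref{odd} says that no $n\geq7$ prime to $10$ is exceptional.

\begin{lemma}\label{two}
Let $T\neq O$ have odd order, and let $v$ be a valuation with $v(2)=1$. Then $v(t(T)+1)=3/2$. Hence, for rational $t$, we have $v(t-t(T))=\min\{v(t+1),3/2\}$.
\end{lemma}
\begin{proof}
The number $t(T)$ is periodic under $\varphi$. If $v(t)\neq0$, then $v(\varphi(t))=-|v(t)|-2$, so the cycle consists of units. By \eqref{phi} we get $v(t-1)=1$ along the whole cycle, and then $v(t+1)=3/2$.
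\end{proof}

Let $\lambda_v$ be the N\'eron local heights, normalized as in \cite[Chapter VI]{AT}, and let $\hat h$ be the canonical height. For $t(Q)\in K$ write $\hat h(Q)=\lambda(Q)+\lambda_f(Q)$, where $\lambda=\lambda_\infty$ and $\lambda_f$ is the contribution of the finite places. Put $h=\hat h(P)$. The difference $\lambda_v-\frac14\log^+|t|_v$ is bounded, and
\[
2\lambda_v(Q)=\lambda_v((1+i)Q)+\tfrac14\log|t(Q)|_v .
\]
We iterate this relation, using \eqref{phi} and, at infinity, the inequality $|t-1|^2+4|t|\geq(1+|t|)^2$. This gives
\begin{equation}\label{loc}
\lambda\geq\tfrac14\log(1+|t|)-\tfrac12\log2,\qquad
\lambda_v\geq\tfrac14\log^+|t|_v\quad(v\text{ finite}).
\end{equation}
It also shows that equality holds at odd $v$, and that $\lambda_v=\frac14\log|t|_v+\frac12\log2$ if $v\mid2$ and $|t|_v>1$. In particular
\begin{equation}\label{upper}
\lambda(Q)\leq\hat h(Q),\qquad \lambda_f(Q)\leq\hat h(Q)+\tfrac12\log2 .
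\end{equation}
At a finite place, $\lambda_v(Q)>0$ exactly when $Q$ reduces to $O$ on a model with good reduction. In that case, if $t(Q)\in K$ and $\delta\in\Z[i]$ is prime to $10$, then
\begin{equation}\label{formal}
\lambda_v(\delta Q)=\lambda_v(Q)-\log|\delta|_v .
\end{equation}
Indeed, suppose that $v$ divides $\delta$ and lies above $q$. The formal parameter of $Q$ has valuation at least $1/4$. The non-zero torsion points of the formal group have valuation at most $1/(q-1)$, and at most $1/8$ for the supersingular prime $q=3$.

\begin{lemma}\label{height}
We have $\lambda_2(P)>0$, $h>0.12$ and $\log|a|\leq16h+\log4$.
\end{lemma}
\begin{proof}
Let $t_3=\varphi^3(t(P))$. Modulo $3$, the map $\varphi$ acts by $-1\mapsto1\mapsto0\mapsto\infty\mapsto\infty$, so $\ord_3t_3\leq-1$. Modulo $4$ it acts by $-1\mapsto1\mapsto0$, so $\ord_2t_3\leq-4$ by the proof of Lemma \ref{two}. Thus $(1+i)^3P$ reduces to $O$ at $2$. So does $P$, because the reduction is supersingular. Moreover
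\[
8h\geq\tfrac32\log2+\tfrac14\log3-\tfrac12\log2>0.96 .
\]
The last inequality of the lemma follows from \cite[Theorem 1.2]{VY2}.
\end{proof}

Identify $E(\C)$ with $\C/\Z[i]$. Let $\sigma$ be the Weierstrass function of $\Z[i]$, and put $\vartheta=\Delta(\Z[i])^{1/12}\sigma$, where $\Delta(\Z[i])^{1/12}=3.708\ldots$. Then
\[
e^{-\lambda(w)}=|\vartheta(w)|e^{-\pi|w|^2/2}.
\]

\begin{lemma}\label{dist}
If $d$ is the distance from $w$ to $\Z[i]$, then $d\leq3.7\,de^{-2.5d^2}\leq e^{-\lambda(w)}\leq4d$.
\end{lemma}
\begin{proof}
We may assume that $|w|=d$, so $d^2\leq1/2$. We have $\log(\sigma(w)/w)=-\sum_{j\geq1} G_{4j}w^{4j}/4j$ with $|G_{4j}|\leq\sum_{\omega\neq0}|\omega|^{-4}<6.03$. Hence $|\log(\sigma(w)/w)|\leq-1.51\log(1-d^4)\leq0.88d^2$.
\end{proof}

By a theorem of P\'olya (see \cite[Chapter II]{CC}), there is a polynomial $b_l\in K[X]$ of degree $l$ which maps $\Z[i]$ into itself and has leading coefficient $1/l!_K$, where
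\[
|l!_K|^2=\prod_{\mathfrak p}(\mathrm N\mathfrak p)^{\sum_{k\geq1}\lfloor l/\mathrm N\mathfrak p^k\rfloor}.
\]

\begin{lemma}\label{fact}
For $L\geq1$ we have $\sum_{l<L}\log(l!/|l!_K|^2)\leq0.52L^2$.
\end{lemma}
\begin{proof}
Let $\chi$ be the non-trivial character modulo $4$, and let $\Lambda$ be von Mangoldt's function. The sum equals $-L\sum_{d\leq L}\chi(d)\Lambda(d)U(L/d)$, where
\[
U(y)=\sum_{k\geq1}(1-k/y)_+=\frac{y-1}2+\frac{\{y\}(1-\{y\})}{2y}\qquad(y\geq1).
\]
Put $V(y)=\frac2\pi\sum_{m\geq1}\chi(m)(y/m-1)_+$. The function $V(y)-(y-1)/2$ is piecewise linear, with corners at the odd integers. There it equals $\frac12-\frac2\pi(1-I_y)$ if $y\equiv1\bmod4$ and $\frac12-\frac2\pi I_y$ if $y\equiv3\bmod4$, where $I_y=y\int_0^1u^{y+1}(1+u^2)^{-1}du$. Now $I_y$ increases to $1/2$, with $I_1=1-\pi/4$ and $I_3>0.356$. So these values lie in $[0,0.274]$, and $|U-V|\leq0.274$. Also
\[
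\sum_{d\leq L}\chi(d)\Lambda(d)V(L/d)=\frac2\pi\sum_{k\leq L}\chi(k)\frac{\log k}{k}(L-k)\geq-\frac{2\log3}{3\pi}L,
\]
since the last sum alternates with decreasing terms. We conclude with the bound $\sum_{d\leq L}\Lambda(d)<1.04L$ of \cite{RS}.
\end{proof}

\section{The case $n\geq101$}\label{large}

\begin{proposition}\label{trans}
If $n\geq101$, then $\lambda(nP)<0.83\,n^2h$.
\end{proposition}

Suppose that this fails for some $n$, and let $z\in\C$ represent $P$. By Lemma \ref{dist} there is $z_0\in n^{-1}\Z[i]$ with
\begin{equation}\label{close}
|z-z_0|\leq e^{-0.83n^2h}/n .
\end{equation}
Consider the $\Z[i]$-lattice of covolume $1/2$
\[
\Gamma=\{(\alpha,\alpha z_0+\omega):\alpha\in\Z[i],\ \omega\in(1+i)^{-1}\Z[i]\}\subset\C^2 .
\]
For $v=(\alpha,w)\in\Gamma$, let $Q_v$ be the point represented by $w+\alpha(z-z_0)$. It is $\alpha P$ or $\alpha P+e_0$, so it lies in $E_a(K)$ and has height $|\alpha|^2h$. The map $\xi(v)=(w,Q_v)$ is an injective homomorphism $\Gamma\to\C\times E(\C)$. Put
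\[
\rho=0.4\log n+1.6,\qquad \nu=\tfrac{25}4e^\rho,\qquad \mu=\nu-5,\qquad L=\lfloor0.33\,n^2h/\rho\rfloor,\qquad N=5L .
\]
From $n\geq101$ and $h>0.12$ we get
\begin{equation}\label{par}
N\geq585,\quad 1.635\leq\frac{\rho N}{n^2h}\leq1.65,\quad \mu\geq191,\quad \frac{n^2}\rho\geq2960,\quad \frac{n^2}{\rho\mu}\geq15.48 .
\end{equation}
For $w_*\in\C$ define
\[
\Sigma=\{(\alpha,w)\in\Gamma:\ 10h|\alpha|^2+\pi\mu|w-w_*|^2\leq0.73N\}.
\]
The semi-axis of this ellipsoid in the direction of $\alpha$ is $(0.073N/h)^{1/2}$, which lies between $18.7$ and $0.19n$.

\begin{lemma}\label{count}
We can choose $w_*$ and $0\neq\delta\in\Gamma$ so that, for both $\delta'=\delta$ and $\delta'=i\delta$, at least $2.4N$ elements $v\in\Sigma$ satisfy $v+\delta'\in\Sigma$.
\end{lemma}
\begin{proof}
Give $\C^2$ the Hermitian norm whose unit ball is $10h|\alpha|^2+\pi\mu|w|^2\leq0.96^2\cdot0.73N$. By \eqref{par}, the volume of this ball divided by the covolume of $\Gamma$ is
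\[
\mathcal V=\frac{\pi\,0.96^4(0.73N)^2}{10h\mu}\geq3.59N\geq2100 .
\]
Let $\delta$ be a shortest non-zero vector of $\Gamma$, of length $\epsilon$. Minkowski's theorem gives $\epsilon^4\leq16/\mathcal V$, so $\epsilon<0.3$.

Take a unit ball whose centre is uniformly distributed modulo $\Gamma$. On average it contains $\mathcal V$ points of $\Gamma$. A coset of $\Z[i]\delta$ whose complex line is at distance $b\leq1$ from the centre meets the ball in at most $1+2\sqrt{1-b^2}/\epsilon$ rows (lines parallel to $\delta$). The same bound holds for columns (lines parallel to $i\delta$). The average of the sum of this bound over the cosets is $\mathcal V(\frac8{3\pi}\epsilon+\frac2\pi\epsilon^2)$. In each row or column, all points but one have a successor in the ball. So for some centre $(\alpha_*,w_*)$ there are at least
\[
\mathcal V\Big(1-\frac8{3\pi}\epsilon-\frac2\pi\epsilon^2\Big)\geq0.68\mathcal V>2.4N
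\]
consecutive pairs in each of the two directions. Translating by $\Gamma$, we may assume that $|\alpha_*|\leq0.71<0.04\cdot18.7$. Then the points of $\Gamma$ in the ball lie in $\Sigma$.
\end{proof}

Let $(\phi_1,\dots,\phi_5)=(1,x,y,x^2,xy)$. These functions on $E$ have poles of orders $(k_m)=(0,2,3,4,5)$ at $O$.

\begin{lemma}\label{aux}
There are polynomials $p_1,\dots,p_5$ of degree less than $L$, not all zero, such that $F(w,Q)=\sum_mp_m(w)\phi_m(Q)$ vanishes at $\xi(v)$ for all $v\in\Sigma$ with $Q_v\neq O$.
\end{lemma}
\begin{proof}
For an entire function $f=\sum f_j(w-w_*)^j$ and $c>0$, put
\[
\|f\|_c^2=c\int_\C|f(w)|^2e^{-\pi c|w-w_*|^2}=\sum_j\frac{|f_j|^2j!}{(\pi c)^j}.
\]
Then $|f(w)|\leq\|f\|_ce^{\pi c|w-w_*|^2/2}$. For $p=(p_m)$ put $\|p\|^2=\sum_m\|p_m\|_{5/4}^2$. Define the entire functions
\[
\theta_m(w)=\vartheta(w)^5\phi_m(w)\exp\big(-5\pi\bar w_*(w-w_*)-5\pi|w_*|^2/2\big),\qquad f_p=\sum_mp_m\theta_m .
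\]
We have $\sum|\phi_m|^2\leq(1+|x|)(1+|t|)^2\leq\sqrt2(1+|t|)^{5/2}$. So \eqref{loc} gives
\begin{equation}\label{theta}
\sum_m|\theta_m(w)|^2e^{-5\pi|w-w_*|^2}=e^{-10\lambda(w)}\sum_m|\phi_m(w)|^2\leq46 .
\end{equation}
Hence $\|f_p\|^2_{25/4}\leq230\|p\|^2$. On the $N$-dimensional space of all $p$, consider the Hermitian form
\[
\mathcal H(p)=\|f_p\|_\nu^2+e^{-\rho N}\|p\|^2 .
\]
The $p$ for which $f_p$ vanishes to order $j$ at $w_*$ form a subspace of codimension at most $j$. On it, $\|f_p\|^2_\nu\leq230e^{-\rho j}\|p\|^2$. By the min--max principle, the eigenvalues of $\mathcal H$ with respect to $\|\cdot\|^2$, in decreasing order, are at most $231e^{-\rho j}$ for $j=0,\dots,N-1$.

Take the $\Z[i]$-lattice in which $p_m$ runs through the span of the polynomials $\kappa^{k_m}b_l((1+i)nw)$ with $l<L$. Its Gram determinant for $\|\cdot\|^2$ is
\[
|a|^{7L}\prod_{l<L}\Big(\Big(\frac{8n^2}{5\pi}\Big)^l\frac{l!}{|l!_K|^2}\Big)^5 .
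\]
By Lemma \ref{fact}, its Gram determinant $\mathcal D$ for $\mathcal H$ satisfies
\[
\frac{\log\mathcal D}N\leq1.4\log|a|+\frac{L-1}2\log\frac{8n^2}{5\pi}+0.52L+\log231-\rho\,\frac{N-1}2\leq1.4\log|a|+\log231-0.763N .
\]
Minkowski's theorem gives a non-zero lattice point $p$ with $\mathcal H(p)\leq N\mathcal D^{1/N}$. By Lemma \ref{height} and \eqref{par},
\[
1.4\log|a|+\log(462N)\leq22.4h+2+\log(462N)\leq0.005N+0.025N .
\]
Therefore $2\mathcal H(p)<e^{-0.73N}$.

Let $v=(\alpha,w)\in\Sigma$ with $Q_v\neq O$, and put $u=\alpha(z-z_0)$. By \eqref{close} and \eqref{par} we have $89|u|\leq e^{-\rho N/2}$. The vector-valued entire function
\[
\Theta(\zeta)=\big(\theta_m(w+\zeta)\big)_m\exp\big(-5\pi\overline{(w-w_*)}\,\zeta-5\pi|w-w_*|^2/2\big)
\]
has length at most $\sqrt{46}\,e^{5\pi|\zeta|^2/2}$, by \eqref{theta}. Schwarz's lemma on $|\zeta|\leq1/4$ gives $|\Theta(u)-\Theta(0)|\leq89|u|$. Hence
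\begin{align*}
|F(w,Q_v)|e^{-5\lambda(Q_v)}&\leq\Big|\sum_mp_m(w)\Theta_m(u)\Big|
\leq e^{\pi\mu|w-w_*|^2/2}\big(\|f_p\|_\nu+89|u|\,\|p\|\big)\\
&\leq e^{\pi\mu|w-w_*|^2/2}\sqrt{2\mathcal H(p)}<e^{-5|\alpha|^2h}.
\end{align*}
That is, $|F(w,Q_v)|<e^{-5\lambda_f(Q_v)}$. On the other hand, $(1+i)nw\in\Z[i]$, and the $\kappa^{k_m}\phi_m$ are the monomials $1,x,y,x^2,xy$ on $E_a$. Let $D^2$ be the denominator in $\Z[i]$ of the abscissa of $Q_v$ on $E_a$. Then $D^5F(w,Q_v)\in\Z[i]$, and $\log|D|\leq\lambda_f(Q_v)$ by \eqref{loc}. So $F(w,Q_v)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trans}]
The function $F$ defines an effective divisor $Z$ on $\PP^1\times E$ of bidegree $(L-1,5)$. It consists of $k$ fibres $\{w\}\times E$, at most five fibres $\PP^1\times\{Q\}$, and a divisor $Z'$ without fibres.

A fibre $\{w\}\times E$ contains at most one point of $\xi(\Sigma)$. Otherwise $\beta z_0\in\Z[i]$ for some $\beta\in\Z[i]$ with $0<|\beta|\leq\sqrt2\cdot0.38n$. Then \eqref{close} and Lemma \ref{dist} give $\lambda(\beta P)\geq0.83n^2h-\log4$, which contradicts \eqref{upper}.

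On a fibre $\PP^1\times\{Q\}$, the points of $\xi(\Sigma)$ have the same $\alpha$. Their coordinates $w$ lie in one coset of $\Z[i]$ and in a disc of radius $r=(0.73N/\pi\mu)^{1/2}$. So there are at most $8r^2+2\leq0.014N$ of them.

Every component of $Z'$ has degree at least $2$ over $\PP^1$, because there is no non-constant map $\PP^1\to E$. Thus $Z'$ has at most two distinct components. None of them is invariant under translation by $\xi(v)$ with $v\neq0$. Indeed, $\xi(v)$ has infinite order, and the only connected one-dimensional algebraic subgroups of $\mathbb G_a\times E$ are the two factors. Suppose that $Z'$ shares a component with each of its translates by $\xi(\delta)$ and $\xi(i\delta)$. Then its two components satisfy $Z_2=Z_1\pm\xi(\delta)=Z_1\pm\xi(i\delta)$. So $Z_1$ is invariant under $\xi((1\pm i)\delta)$ for one choice of sign, which is impossible.

Hence, for some $\delta'\in\{\delta,i\delta\}$, the curves $Z'$ and $Z'-\xi(\delta')$ meet in at most $2\cdot5(L-1-k)$ points. We add the pairs with a point on a fibre of $Z$ or on $\PP^1\times\{O\}$. The number of $v$ with $v,v+\delta'\in\Sigma$ is then at most
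\[
10(L-1-k)+2k+12\cdot0.014N<2.2N .
\]
This contradicts Lemma \ref{count}.
\end{proof}

\begin{corollary}\label{big}
No $n\geq101$ prime to $10$ is exceptional.
\end{corollary}
\begin{proof}
Let $n$ be exceptional. If $v$ is finite and $\lambda_v(nP)>0$, then $\lambda_v((n/\ell)P)>0$ for some prime $\ell\mid n$. (For $v\mid2$ use Lemma \ref{height}.) By \eqref{formal} and \eqref{upper},
\[
\lambda_f(nP)\leq\log n+\sum_{\ell\mid n}\Big(\frac{n^2h}{\ell^2}+\frac{\log2}2\Big)\leq0.163\,n^2h+1.35\log n\leq0.17\,n^2h .
\]
Here we used that the sum of $\ell^{-2}$ over the primes other than $2$ and $5$ is less than $0.163$. This contradicts Proposition \ref{trans}.
\end{proof}

\section{Primes congruent to $1$ modulo $4$}\label{split}

\begin{proposition}\label{sp}
Let $p\geq13$ be a prime congruent to $1$ modulo $4$. Then $p$, $3p$ and $7p$ are not exceptional.
\end{proposition}
\begin{proof}
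Write $p=\varpi\bar\varpi$ in $\Z[i]$. We first show that
\begin{equation}\label{real}
\lambda(\varpi Q)\leq\lambda(Q)+\tfrac12\log p\qquad\text{for non-torsion $Q$ with $t(Q)$ real.}
\end{equation}
Up to $\mu_4$, the point $Q$ is represented by some $w$ on the boundary of the triangle with vertices $0$, $\frac12$, $\frac{1+i}2$. Let $d$ be the distance from $\varpi w$ to $\Z[i]$. If the point of $\varpi^{-1}\Z[i]$ nearest to $w$ is in $\Z[i]$, then Lemma \ref{dist} gives $\lambda(\varpi w)\leq\lambda(w)+\log(4/\sqrt p)$. Every other point of $\varpi^{-1}\Z[i]$ is at distance at least $1/(2p)$ from the three sides. In that case $d\geq1/(2\sqrt p)$, and Lemma \ref{dist} gives $e^{-\lambda(\varpi w)}\geq1.7/\sqrt p$. Since $\lambda(w)\geq-\frac12\log2$, we obtain \eqref{real} in both cases.

Suppose that $p$ is exceptional. At a finite place, $\lambda_v(\varpi P)>0$ then implies $\lambda_v(P)>0$. If $t(P)$ is integral at $p$, then \eqref{formal} and \eqref{real} give $(p-1)h\leq\frac12\log p$, which contradicts $h>0.12$. Otherwise they give $(p-1)h\leq\log p$, while $h\geq\frac14\log p-\frac12\log2>0.29$ by \eqref{loc}. This is again a contradiction.

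Suppose that $pq$ is exceptional, with $q\in\{3,7\}$. If $\varpi qP$ reduces to $O$ at a finite place, then so does $\varpi P$ or $qP$. Hence
\[
\lambda_f(\varpi qP)\leq\lambda_f(\varpi P)+\lambda_f(qP)+\log(q\sqrt p).
\]
We add \eqref{real} for $Q=qP$ and use \eqref{upper}. This gives $(pq^2-q^2-p)h\leq\log(pq)+\frac12\log2$, which is false because the left side exceeds $0.24pq$.
\end{proof}

\section{Primes congruent to $3$ modulo $4$}\label{inert}

In this section $p$ is a prime with $p\equiv3\bmod4$ and $7\leq p\leq83$.

\begin{proposition}\label{in}
The indices $p$, $3p$ and $77$ are not exceptional.
\end{proposition}

Let $\CC$ be the set of subgroups $C\subset E$ of order $p$, with $C$ and $iC$ identified. The cyclic group $\mathcal G=(\Z[i]/p)^\times/\F_p^\times\mu_4$, of order $(p+1)/2$, acts simply transitively on $\CC$. The class $\iota$ of $1+i$ has order $2$. A function $f$ on $\CC$ has even and odd parts $f^\pm=(f\pm f\circ\iota)/2$.

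By complex multiplication, $\Gal(\overline\Q/K)$ acts on $\CC$ through a surjection onto $\mathcal G$. The corresponding field $H$ is totally ramified over $K$ at $p$. Complex conjugation fixes some $C_0$ and sends $\tau C_0$ to $\tau^{-1}C_0$. The Frobenius of $E$ over $\F_9$ is $-3$, so an embedding $\overline\Q\subset\overline\Q_3$ sends $H$ into $\Q_3(i)$. We fix one and put $W=\Z_3[i]$. We write $\ord$ for the $3$-adic valuation and $\log$ for the $3$-adic logarithm with $\log3=0$.

Call a family $(u_C)_{C\in\CC}$ in $H^\times$ \emph{admissible} if it is $\Gal(\overline\Q/\Q)$-equivariant and all the quotients $u_C/u_{C'}$ are units.

\begin{lemma}\label{rank}
If $(u_C)$ and $(v_C)$ are admissible and $\tau\in\mathcal G$, then
\[
\sum_{C\in\CC}\log u_C\,\big(\log v_{\tau C}-\log v_{\tau^{-1}C}\big)=0 .
\]
\end{lemma}
\begin{proof}
Replacing $u_C$ by $u_C^{\#\CC}/\prod_{C'}u_{C'}$, and similarly for $v_C$, we may assume that all these numbers are units. If we replace $\log$ by a variable homomorphism $\ell$ on $\mathcal O_H^\times$, the sum becomes a quadratic form in $\ell$ with rational coefficients. So it is enough to prove that it vanishes for real-valued $\ell$.

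By Dirichlet's theorem, $\ell(u)=\sum_{\sigma\in\mathcal G}a_\sigma\ln|\sigma u|$ with real $a_\sigma$. The functions $U(\sigma)=\ln|u_{\sigma C_0}|$ and $V(\sigma)=\ln|v_{\sigma C_0}|$ are invariant under $\sigma\mapsto\sigma^{-1}$. By Fourier expansion on $\mathcal G$, the sum is a multiple of $\sum_\chi|\hat a(\chi)|^2\hat U(\chi)\hat V(\chi)(\chi(\tau)-\bar\chi(\tau))$. The terms for $\chi$ and $\bar\chi$ cancel.
\end{proof}

Below, $\sum'$ and $\prod'$ run over $T\in(C\setminus\{O\})/\pm1$. Put $N_C(t)=\prod'(t-t(T))$. Let $E_C:y^2=x^3-Ax+D$ be V\'elu's model \cite{Vel} of $E/C$, on which $dx/2y$ pulls back to $\omega=dx/2y$. Put $\Delta_C=A^3-\frac{27}4D^2$.

\begin{lemma}\label{adm}
The following families are admissible:
\begin{enumerate}[label=(\alph*),nosep]
\item $\Delta_C$, $\Delta_{\iota C}$, $N_C(0)$, $N_C(1)$ and $N_C(-1)$;
\item $N_C(t(P))$, if $p$ is exceptional;
\item $N_C(t(qP))/N_C(t(P))$, if $pq$ is exceptional, where $q\neq p$ is a prime with $q\equiv3\bmod4$ and $p\nmid q+1$.
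\end{enumerate}
\end{lemma}
\begin{proof}
We must show that the valuations are independent of $C$. Above $p$ this holds by total ramification. Away from $p$ the isogeny $E\to E_C$ is \'etale on good models, so $\Delta_C$ is a unit there. For the other families, Lemma \ref{two} deals with the primes above $2$. At any remaining prime $\mathfrak l$, the valuation of $N_C(t(Q))$ is independent of $C$ unless $Q$ reduces to a point of order $p$. This proves (a) and (b).

In (c), suppose that $P$ or $qP$ has order $p$ modulo $\mathfrak l$. Then both do, since $pq$ is exceptional, and $\mathfrak l\nmid q$ by Lemma \ref{order}. So $[q]$ is \'etale at $\mathfrak l$. Hence $t(P)-t(T)$ and $t(qP)-t(qT)$ have the same valuation for every $T$ of order $p$.
\end{proof}

We now describe $\CC$ modulo $3$. The Frobenius $j$ of $E$ over $\F_3$ satisfies $j^2=-3$ and $ji=-ij$. A \emph{pair} is a solution $(\alpha,\beta)\in\Z[i]^2$ of $|\alpha|^2+3|\beta|^2=p$ which is of
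\[
\text{type I: }(\alpha,\beta)\equiv(0,1)\bmod2,\qquad\text{or}\qquad\text{type II: }(\alpha,\beta)\equiv(i,1+i)\bmod2 .
\]
The endomorphism $\pi=\alpha+\beta j$ has degree $p$ and is the identity on $E[2]$. Its kernel is the reduction of a subgroup $C$, and $C$ determines and is determined by $\beta/\alpha\in\Z[i]/p$. Multiplying $C$ by $\delta\in\Z[i]$ multiplies $\beta/\alpha$ by $\delta/\bar\delta$. Thus $\iota C$ is given by $(i\alpha,\beta)$ in type I and by $(\alpha,i\beta)$ in type II. Table \ref{tab} shows that every element of $\CC$ comes from a pair, and that both types occur.

Let $\eta=\pm1$ be congruent to $p$ modulo $3$, and put
\[
G=|\beta|^2-\frac i3\Ima\alpha^4\in\Z[i],\qquad \gamma=\frac{\eta A-1}3,\qquad g=\frac19\log\Delta_C .
\]
We write ``$\const$'' for a quantity independent of $C$.

\begin{lemma}\label{quat}
The functions $\gamma$ and $g$ take values in $W$, and
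\[
\gamma\equiv-\eta G+(\alpha\beta)^2+\const\pmod3,\qquad g\equiv-2\gamma+3\gamma^2+\const\pmod9 .
\]
In the first congruence, $G$ is even and $(\alpha\beta)^2$ is odd.
\end{lemma}
\begin{proof}
Identify the reduction of $E_C$ with that of $E$ by means of $\pi$. Then $E_C$ is isomorphic over $W$ to a deformation $E^b:y^2=x^3+3bx^2-x$ with $b\in W$. Let $c\,\omega$ be the pull-back to $E$ of $\omega_b=dx/2y$. The substitution $x\mapsto x-b$ gives
\[
A=c^4(1+3b^2),\qquad D=\pm c^6(b+2b^3).
\]

We find $b$ and $c$ from crystalline cohomology \cite{BO}. It identifies $H^1_{\rm dR}(E^b/W)$ with $H^1_{\rm dR}(E/W)=W\omega\oplus Wx\omega$, functorially in the reductions, and the identification is given by the Gauss--Manin connection. In the family $y^2=x^3+ux^2-x$, the derivative of $dx/2y$ at $u=0$ is $-x^2dx/4y^3$, which is cohomologous to $-\frac14x\omega$. Hence $\omega_b\equiv\omega-\frac34b\,x\omega\pmod9$.

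The map $j^*$ interchanges the two eigenlines $W\omega$ and $Wx\omega$ of $i^*$. It is defined over $\Z_3$, has square $-3$, and kills $\omega$ modulo $3$. So $j^*\omega=3\varepsilon\,x\omega$ with $\varepsilon\in\Z_3^\times$. The dual isogeny $E^b\to E$ reduces to $\bar\alpha-\beta j$ and pulls $\omega$ back to $(p/c)\omega_b$. Therefore $(p/c)\omega_b=\bar\alpha\omega-3\varepsilon\beta\,x\omega$, and so
\[
c\equiv p/\bar\alpha\pmod9,\qquad c\equiv\alpha,\quad b\equiv\pm\alpha\beta\pmod3 .
\]

In particular $A\equiv\alpha^4\equiv\eta\pmod3$. Since $3\mid\Ima\alpha^4$, we have $\eta\Rea\alpha^4\equiv|\alpha|^4\equiv p^2-6p|\beta|^2\pmod9$. This gives $\frac13\log\bar\alpha^4\equiv\eta G+\const\pmod3$. The first congruence now follows from $\gamma\equiv\frac13\log A\pmod3$.

Next, $\Rea\gamma\equiv-|b|^2+\Rea b^2+\const\equiv(\Ima b)^2+\const$ and $\eta D^2\equiv(b-\bar b)^2\equiv-(\Ima b)^2$ modulo $3$. Hence $\gamma^3-\eta D^2\equiv\bar\gamma+\Rea\gamma+\const\equiv-\gamma+\const\pmod3$. Finally,
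\[
g\equiv\tfrac13\log(1+3\gamma)-3\eta D^2\equiv\gamma+3(\gamma^2+\gamma^3-\eta D^2)\pmod9 .\qedhere
\]
\end{proof}

Put $F=(t-1)/(t+1)$ and $M(C)=\sum_{T\in C}F(T)$.

\begin{lemma}\label{M}
In type I, $M\equiv0\pmod3$. In type II, $M\equiv\epsilon_0\alpha\pmod3$, where $\epsilon_0=\pm1$ is congruent to $\alpha+i\beta$ modulo $2+2i$. Moreover $M(\iota C)=-M(C)$ exactly.
\end{lemma}
\begin{proof}
The function $F$ changes sign under translation by $e_0$. Its poles are the points $\epsilon R$ with $\epsilon\in\mu_4$. They are simple, and the residue of $F\omega$ at $\epsilon R$ is proportional to $\epsilon$. The annihilator of $R$ is $(2+2i)$, and modulo $3$ we have $jR=iR$.

In type II it follows that $\pi(\epsilon R)=\epsilon_0\epsilon R$. The functions $\sum_{T\in C}F(Q+T)$ and $\epsilon_0\alpha F(\pi Q)$ then have the same polar parts modulo $3$. Both change sign under translation by $e_0$, so they are equal. In type I, $\pi(\epsilon R)+e_+=\epsilon_1\epsilon R$ for a fixed $\epsilon_1\in\mu_4$. In the same way, the sum is then a multiple of $F(\pi Q+e_+)$. Taking $Q=O$ gives the two congruences.

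For the last claim, write $E_C$ as $y^2=x(x^2+a_2x+r^2)$, where $(0,0)$ is the image of $e_0$ and $r$ is the abscissa of the image of $R$. The number $r$ is the same for $C$ and $iC$; let $r'$ be its value for $\iota C$. We have $F=(F_++F_-)/2$ with $F_\pm=(x\mp i)/(x\pm i)$. The trace of $F_\pm$ to $E_C$ has the poles of $(x\mp r)/(x\pm r)$ and changes sign under translation by $(0,0)$. So it equals $M_\pm(x\mp r)/(x\pm r)$ for a constant $M_\pm$, and $M=(M_++M_-)/2$. Comparing residues gives $2iM_\pm^2=2r\mp a_2$.

The curve $E_{\iota C}$ is the quotient of $E_C$ by $(0,0)$, rescaled by $1+i$. Hence $r'^2=r^2-a_2^2/4$, so $M_+M_-=\pm ir'$ and $2iM^2=r\mp r'$. The sign is the same for all $C$, since they are conjugate over $K$. Thus $M(\iota C)^4=M(C)^4$. In type II, replacing $\beta$ by $i\beta$ changes the sign of $\epsilon_0$, so $M(\iota C)\equiv-M(C)\not\equiv0\pmod3$. Hence $M(\iota C)=-M(C)$ for these $C$, and by conjugation for all $C$.
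\end{proof}

An \emph{even} or \emph{odd test} is a linear functional
\[
\ts f=\sum_{C\in\CC}f(C)\big(g^\pm(\tau C)-g^\pm(\tau^{-1}C)\big),\qquad\tau\in\mathcal G,
\]
with the corresponding sign. It satisfies $\ts{f\circ\iota}=\pm\ts f$. It kills constants and, by Lemma \ref{rank}, logarithms of admissible families.

Every rational $t$ is congruent modulo $3$ to some $t_*\in\{\infty,0,1,-1\}$. For $t_*=\infty$ put $s=1/t$ and $S_k=\sum't(T)^k$. Otherwise put $s=t-t_*$ and $S_k=\sum'(t(T)-t_*)^{-k}$. In all cases $S_k\in W$ and $S_3\equiv S_1^3\pmod3$. By Lemma \ref{adm}(a),
\[
\Phi(s):=-\ts{\log N_C(t)}=\sum_{k\geq1}\frac{c_k}k\,s^k,\qquad c_k=\ts{S_k}\in W .
\]

\begin{lemma}\label{coef}
The coefficients satisfy the following.
\begin{enumerate}[label=(\alph*),nosep]
\item For $t_*=\infty$: $c_1\equiv-3\eta\ts{\gamma^2}$ and $c_2\equiv3(1+\eta)\ts{\gamma^2}$ modulo $9$, and $c_3\equiv\eta\ts{\bar\gamma}\pmod3$.
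\item For $t_*=0$ and an even test: $c_1$ and $c_3$ satisfy the congruences in (a), and $3\mid c_2$.
\item For $t_*=0$ and an odd test: $c_1\equiv-9\eta\ts{\gamma^2}\pmod{27}$, $c_2\equiv3\ts{\gamma^2}\pmod9$, and $3\mid c_3$.
\item For $t_*=1$: $c_1\equiv\ts{\alpha^2}\pmod3$.
\item For $t_*=-1$: $c_1=-\ts M/4$. For an even test, $c_1=0$, $c_2\equiv\ts{\alpha^2}\pmod3$, and $3\mid c_3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Since $\ts g=0$, Lemma \ref{quat} gives $\ts\gamma\equiv-3\ts{\gamma^2}\pmod9$. The Eisenstein series of $E_C$ are $G_4=A/15$ and $G_8=A^2/525$. They are obtained from those of $E$ by adding the values of $\wp''/3!=t-\frac13$ and $\wp^{(6)}/7!=t^2-\frac45t+\frac1{35}$ at the non-zero points of $C$. So
\[
S_1=\frac{\eta\gamma}{10}+\const,\qquad 2S_2=\frac85S_1+\frac{2\gamma+3\gamma^2}{175}+\const ,
\]
and (a) follows.

(b), (c) By \eqref{phi}, $t^{-1}=2-t-4\varphi(t)$. Write $c_k^\infty$ for the coefficients in (a), and $\pm$ for the sign of the test. Then
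\[
c_1=-(1\pm4)c_1^\infty,\qquad c_2=(\pm16-1)c_2^\infty\mp16c_1^\infty,\qquad c_3\equiv-(1\pm1)c_3^\infty\pmod3 .
\]

(d) We have $x(T+e_+)-x(T+e_-)=2+4/(t(T)-1)$. By V\'elu's formula, the sum $2p+8S_1$ of this quantity over $C$ is the difference of the abscissas of the images of $e_+$ and $e_-$ on $E_C$. As $\pi$ fixes $e_\pm$, this difference is congruent to $2c^2\equiv2\alpha^2$ modulo $3$.

(e) Here $M=p-4S_1$, and $M$ is odd by Lemma \ref{M}. This gives the claims on $c_1$ and $c_3$. The claim on $c_2$ follows from (d) and the identity $(\varphi(t)-1)^{-1}=4(t+1)^{-2}-4(t+1)^{-1}$.
\end{proof}

\begin{lemma}\label{tests}
Each of the following quantities is a unit for a suitable test of the stated kind:
\begin{enumerate}[label=(\alph*),nosep]
\item for $p\geq19$: $\ts{\gamma^2}$, $\ts{\gamma^2-\bar\gamma}$ and $\ts{\alpha^2}$ (even);
\item for $p=11$: $\ts{\gamma^2}$ (odd), and $\ts{\gamma^2-\bar\gamma}$ and $\ts{\alpha^2}$ (even);
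\item for $p=7$: $\ts{\gamma^2}$, $\ts{\alpha^2}$ and $\ts M$ (odd).
\end{enumerate}
\end{lemma}
\begin{proof}
We work in $\F_9$, where $g=\gamma+\const$, $(\alpha\beta)^4=\eta|\beta|^2$ and $\bar G=-|\beta|^2-G$. Up to constants and multiples of $G$, the even parts of $\gamma^2$, $\gamma^2-\bar\gamma$ and $\alpha^2$ are
\[
f_1=G^2+\eta|\beta|^2,\qquad f_2=G^2,\qquad f_3=\begin{cases}0&\text{in type I,}\\ \alpha^2&\text{in type II.}\end{cases}
\]
Take a row of Table \ref{tab}. Append the complex conjugates of its unstarred pairs in reverse order. This gives a cycle of $(p+1)/4$ pairs in which each $\beta/\alpha$ is $\zeta$ times the previous one, modulo $p$ and up to $\mu_4$. The cycle represents $\CC/\langle\iota\rangle$. Up to a unit, an even test of $f$ is
\[
[f]_d=\frac1i\sum_{k\bmod(p+1)/4}f(k)\big(G(k+d)-G(k-d)\big).
\]
The table lists these sums. For example, for $p=19$ we have $G=(1,2,2+i,2-i,2)$, $f_2=(1,1,i,-i,1)$ and $G(k+1)-G(k-1)=(0,1+i,-i,-i,-1+i)$. So $[f_2]_1=2$.

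For the odd tests, note that $\gamma^-=(\alpha\beta)^2$ and that $(\gamma^2)^-=\eta G\gamma^-$ up to a multiple of $\gamma^-$. For $p=11$, the cycle $\CC$ consists of $(2-i,1+i)$, $(2+2i,1)$, $(2+i,1+i)$, followed by their images under $\iota$. On these three pairs $G=(2-i,1,2+i)$ and $\gamma^-=(-1,-i,1)$. The shift by one step gives $\ts{\gamma^2}=i$.

For $p=7$, an odd function is determined by its values at $(2,1)$ and $(i,1+i)$. The odd test by one step vanishes only on the multiples of $\gamma^-=(1,i)$. None of $G\gamma^-=(1,-i)$, $(\alpha^2)^-=(1,0)$ and $M=(0,i)$ is such a multiple.
\end{proof}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|>{\raggedright\arraybackslash}p{8.1cm}|c|c|}
\hline
$p$&$\zeta$&pairs $(\alpha,\beta)$&$d$&$[f_1],[f_2],[f_3]$\\ \hline
7&$2-2i$&$(2,1)^*$, $(i,1+i)^*$&&\\ \hline
11&$3+6i$&$(2+2i,1)^*$, $(2+i,1+i)$&1&0, 1, 2\\ \hline
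19&$2+4i$&$(4,1)^*$, $(2,1+2i)$, $(2+3i,1+i)$&1&2, 2, 1\\ \hline
23&$4+10i$&$(4+2i,1)$, $(4+i,1+i)$, $(2+2i,1-2i)$&1&2, 1, 1\\ \hline
31&$2+11i$&$(2,3)^*$, $(i,3+i)$, $(4+3i,1+i)$, $(4,1-2i)$, $(5i,1+i)^*$&2&2, 1, 1\\ \hline
43&$2-13i$&$(4,3)^*$, $(2,3+2i)$, $(2-3i,3-i)$, $(6+2i,1)$, $(2+3i,3-i)$, $(6+i,1+i)$&3&2, 1, 2\\ \hline
47&$10+18i$&$(4+2i,3)$, $(4-i,3-i)$, $(4-i,3+i)$, $(2+2i,3-2i)$, $(4+5i,1+i)$, $(4+4i,1-2i)$&1&1, 1, 1\\ \hline
59&$14+10i$&$(4+4i,3)^*$, $(2+7i,1+i)$, $(2-i,3+3i)$, $(2+2i,1-4i)$, $(2-5i,3+i)$, $(4+2i,3-2i)$, $(4+2i,3+2i)$, $(2+5i,3+i)$&1&1, 2, 1\\ \hline
67&$2+8i$&$(8,1)^*$, $(4,1+4i)$, $(2-3i,3+3i)$, $(6-i,3-i)$, $(6-5i,1+i)$, $(6-4i,1-2i)$, $(6-i,3+i)$, $(6+2i,3)$, $(6-4i,1+2i)$&1&1, 2, 2\\ \hline
71&$30+33i$&$(4+2i,1-4i)$, $(4+4i,3-2i)$, $(4-i,3+3i)$, $(4+5i,3+i)$, $(4-2i,1-4i)$, $(8-i,1+i)$, $(8+2i,1)$, $(4+5i,3-i)$, $(4+7i,1+i)$&1, 1, 2&2, 1, 2\\ \hline
79&$2+32i$&$(2,5)^*$, $(i,5+i)$, $(4-3i,3+3i)$, $(8+3i,1+i)$, $(7i,3-i)$, $(6-2i,3+2i)$, $(8,1+2i)$, $(6-2i,3-2i)$, $(2,3+4i)$, $(6-4i,3)$, $(5i,3+3i)^*$&1&2, 2, 1\\ \hline
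83&$25+17i$&$(2+2i,5)^*$, $(4+4i,1+4i)$, $(2+7i,3+i)$, $(2+5i,3+3i)$, $(2+i,5+i)$, $(8-2i,1+2i)$, $(8+4i,1)$, $(8+2i,1+2i)$, $(2+i,5-i)$, $(2+2i,3+4i)$, $(2-7i,3+i)$&2&2, 2, 1\\ \hline
\end{tabular}
\caption{The pairs, and the sums $[f_1]_d,[f_2]_d,[f_3]_d\in\F_3$. A star marks a pair that equals its conjugate up to units.}\label{tab}
\end{table}

For $p=7$ we need one more fact.

\begin{lemma}\label{seven}
If $7$ or $21$ is exceptional, then $\ord t(P)\neq\pm1$.
\end{lemma}
\begin{proof}
Write $t(P)=X/Y$ in lowest terms. In terms of the division polynomials of $E$, the homogeneous forms of $\psi_7$ and $\psi_{21}/\psi_3\psi_7$ are
\begin{align*}
\Psi_7&=7X^{12}-308X^{11}Y+\dots-196XY^{11}-Y^{12},\\
\Psi_{21}&=X^{96}-3232X^{95}Y+\dots+15968XY^{95}+Y^{96}.
\end{align*}
(For odd $n$, the roots of $\psi_n$ in $t$ have sum $(n^2-1)(n^2+6)/60$, and their inverses have sum $-n^2(n^2-1)/12$.) By Lemma \ref{two}, the exact power of $2$ in either form is $2^e$ with $6\mid e$, so $2^e\equiv1\pmod{63}$.

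Let $7$ be exceptional. Then no odd prime other than $7$ divides $\Psi_7$. All coefficients but the last are divisible by $7$. So $\Psi_7\equiv-1\pmod7$ if $7\nmid Y$, and $\Psi_7\equiv7\pmod{49}$ if $7\mid Y$. Hence $\Psi_7$ is $-2^e$ or $7\cdot2^e$, and it is $-1$ or $7$ modulo $9$. But $\ord t(P)=\pm1$ would give $\Psi_7\equiv7\pm3$ or $-1\pm3\pmod9$.

Let $21$ be exceptional. By Lemma \ref{order}, $r_3\neq7$ and $r_7\neq3$, so $\Psi_{21}=\pm2^e\equiv\pm1\pmod9$. But $\ord t(P)=\pm1$ would give $\Psi_{21}\equiv1\pm3\pmod9$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{in}]
Let $t_*$ and $s\neq0$ correspond to $t(P)$, and put $m=\ord s\geq1$.

Suppose first that $p$ or $3p$ is exceptional. In the first case put $s'=0$. In the second, let $s'$ correspond to $t(3P)$. The map induced by $[3]$ on the $t$-line fixes $t_*$ and reduces to $t^9$ modulo $3$, so $\ord s'>m$. By Lemma \ref{adm}, $\Phi(s')=\Phi(s)$ for every test. In each case below, Lemmas \ref{coef} and \ref{tests} give a test with $\ord\Phi(s')>\ord\Phi(s)$, which is a contradiction.
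\begin{itemize}
\item Let $t_*=1$, or let $t_*=-1$ and $p=7$. Choose a test for which $c_1$ is a unit. The linear term dominates at both $s$ and $s'$.
\item Let $t_*=-1$ and $p\geq11$. Choose an even test for which $\ts{\alpha^2}$ is a unit. Then $c_1=0$, $c_2$ is a unit and $3\mid c_3$. The quadratic term dominates at both points.
\item Let $t_*\in\{0,\infty\}$ and $m\geq2$. Choose a test for which $\ts{\gamma^2}$ is a unit. Then $\ord c_1\leq2$ and $3\mid c_2$. The non-linear terms are divisible by $27s$, so the linear term dominates at both points.
\item Let $t_*\in\{0,\infty\}$ and $m=1$. Then $p\geq11$ by Lemma \ref{seven}. Choose an even test for which $\ts{\gamma^2-\bar\gamma}$ is a unit. Since $s^2/3\equiv3\pmod9$, we have $\Phi(s)\equiv-3\eta s\ts{\gamma^2-\bar\gamma}\pmod{27}$. Thus $\ord\Phi(s)=2$, while $\ord\Phi(s')\geq3$.
\end{itemize}

Now suppose that $77$ is exceptional. Let $\{p,q\}=\{7,11\}$, and let $s'\neq s$ correspond to $t(qP)$. By Lemma \ref{adm}(c), the quotient
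\[
\delta=\frac{\Phi(s')-\Phi(s)}{s'-s}=\sum_{k\geq1}c_k\frac{s'^k-s^k}{k(s'-s)}
\]
vanishes for every test. If $t_*=\pm1$, take $p=7$ and a test for which $c_1$ is a unit. Then $\delta$ is a unit, a contradiction.

If $t_*\in\{0,\infty\}$, then $s'\equiv q^4s\pmod{s^2}$, so $s'/s\equiv1\pmod3$. The $k$-th term of $\delta$ therefore has valuation $\ord c_k+(k-1)m$. Take an odd test for which $\ts{\gamma^2}$ is a unit. For $t_*=\infty$ we get $\ord\delta=1$. For $t_*=0$ we get $\delta\equiv3\ts{\gamma^2}(s-3\eta)\pmod{27}$. Since $\eta=1$ for $p=7$ and $\eta=-1$ for $p=11$, this is non-zero for at least one of the two primes.
\end{proof}

\section{The case $n=9$}\label{nine}

\begin{proposition}\label{9}
The index $9$ is not exceptional.
\end{proposition}
\begin{proof}
Let $\theta^3=3\theta+4$ and $\xi=\theta-\theta^2$, so that $\xi^2=2\theta-4\xi-8$. The field $\Q(\theta)$ has unit rank $1$. It is totally ramified at $3$, because $\theta-1$ is a root of $X^3+3X^2-6$. By expansion one checks that $\psi_9/\psi_3=-\Norm_{\Q(\theta)/\Q}\mathcal N(t)$, where
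\begin{align*}
\mathcal N(t)&=f(t)+8t(t^2-1)(t^2-2t+5)\big((t+1)\xi-4\theta\big),\\
f(t)&=21t^6+50t^5-73t^4+140t^3-173t^2+98t+1 .
\end{align*}
Thus $\mathcal N(t)$ is a product of six factors $1-t/t(T)$, with $T$ of order $9$. Its leading coefficient $21+8\xi$ has norm $-3$.

Suppose that $9$ is exceptional, and put $t=t(P)$. At a prime above $q\geq5$, the valuation of $\mathcal N(t)$ is $6\min\{\ord_qt,0\}$. Above $2$ it is $6\min\{\ord_2(t+1),3/2\}$, by Lemma \ref{two}. So $\mathcal N(t)^3/\Norm\mathcal N(t)$ is a unit. The unit $(21+8\xi)^3/3$ has infinite order. Hence a positive power of $\mathcal N(t)$ lies in $\Q^\times(21+8\xi)^\Z$.

We now take $2$-adic logarithms in $\Q_2[\theta]$, and write $v=\ord_2$. Let $l_1$ and $l_2$ denote the coefficients of $\xi$ and $\theta$ in the basis $1,\xi,\theta$. For $\log(1+\frac8{21}\xi)$ we have $v(l_1)=3$ and $v(l_2)\geq6$. Write
\[
\mathcal N(t)/f(t)=1+y,\qquad y=y_1\xi+y_2\theta,\qquad y_2/y_1=-4/(t+1).
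\]
Modulo $\Q_2$, the element $\log(1+y)$ is a rational multiple of $\log(1+\frac8{21}\xi)$. Hence
\begin{equation}\label{ratio}
v(l_2)\geq v(l_1)+3\quad\text{for both $\log(1+y)$ and $\log\dfrac{1+y}{1+\frac8{21}\xi}$.}
\end{equation}

Suppose that $v(t)\geq0$, and consider the three cases $t\equiv0\bmod2$, $t\equiv1\bmod4$ and $t\equiv-1\bmod4$. The valuation of $\mathcal N(t)$ is $0$, $6$, $9$ respectively, while $\mathcal N(t)-f(t)$ is divisible by $2^4$, $2^9$, $2^{11}$. So $e=\min\{v(y_1),v(y_2)\}$ is at least $4$, $3$, $2$, and $v(y_2)$ equals $e+2$, $e+1$, $e$. We have $\log(1+y)\equiv y\pmod{2^{2e-1}}$, and $v(y_2)<2e-1$ in each case. Thus $v(l_2)=v(y_2)\leq e+2\leq v(l_1)+2$, contrary to \eqref{ratio}.

Suppose that $v(t)=-m<0$. Then $v(y_1-\frac8{21})\geq m+3$ and $v(y_2)=m+5$. The second logarithm in \eqref{ratio} is congruent to $y-\frac8{21}\xi$ modulo $2^{m+6}$. So $v(l_2)=m+5\leq v(l_1)+2$, again contrary to \eqref{ratio}.
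\end{proof}

\section{Proof of Theorems \ref{main} and \ref{odd}}

Suppose that some $n\geq7$ prime to $10$ is exceptional. By Lemma \ref{order}(b), after replacing $P$ by a multiple, we may assume that $n=9$ or that $n\geq7$ is square-free. Proposition \ref{9} excludes $n=9$, and Corollary \ref{big} excludes $n\geq101$. The remaining values are the primes from $7$ to $97$ and
\[
21,\ 33,\ 39,\ 51,\ 57,\ 69,\ 77,\ 87,\ 91,\ 93 .
\]
Proposition \ref{sp} excludes the primes congruent to $1$ modulo $4$, together with $39$, $51$, $87$ and $91$. Proposition \ref{in} excludes the others. By Lemma \ref{order}(a), this proves Theorem \ref{odd}.

A prime $q\nmid2a$ modulo which $P$ has order $n$ is a primitive divisor of $B_n$. Every $n\geq4$ is even, or divisible by $5$, or at least $7$ and prime to $10$. So Theorem \ref{main} follows from Theorems \ref{known} and \ref{odd}.\qed

\end{document}
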